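\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\ti}{\widetilde}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Circular quiver matrix models in closed form:\\ Hanany-Witten moves and bilinear relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We evaluate the $S^3$ partition function of three-dimensional $\N=4$ Yang-Mills circular quivers with unitary nodes, for any number of nodes, any ranks and any distribution of flavors. The result is a finite sum over the ways of suspending D3-branes between D5- and NS5-branes, and each term has the factorized form conjectured by Gaiotto and Okazaki. Hanany-Witten moves and mirror symmetry hold term by term. Quivers realized with any other pair of 5-brane types reduce to the same formula. We deduce that the grand partition functions obey the Hirota-Miwa bilinear equation for every arrangement of D5- and NS5-branes. We also prove the bilinear relation conjectured by Nosaka for the mass-deformed ABJ theory, with two independent masses.
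\end{abstract}

\tableofcontents

\section{Introduction}

D3-branes ending on two types of 5-branes realize three-dimensional $\N=4$ quiver theories \cite{HW}. Rearranging the branes predicts dualities, among them mirror symmetry \cite{IS}, and these can be tested on the matrix model which computes the partition function on $S^3$ \cite{KWY,KWY2}. Assel \cite{Assel} attached a matrix factor to each 5-brane, with arbitrary numbers of D3-branes on its two sides. He used these factors to match the partition functions of linear and circular quivers related by $SL(2,\bZ)$ transformations and Hanany-Witten (HW) moves. For linear Yang-Mills (YM) quivers he also evaluated the integrals, obtaining the formula of Nishioka, Tachikawa and Yamazaki \cite{NTY}.

The equalities between dual partition functions are now well understood. Honda and Kubo \cite{HK} proved the HW identity for arbitrary ranks. The dualization algorithm derives the dualities on the squashed sphere, for linear quivers \cite{CHMPS} and recently for circular quivers \cite{CHM}.

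Less is known about the value of the integrals when the quiver is circular. Gaiotto and Okazaki \cite{GO} conjectured that the partition function of a theory with isolated massive vacua is a sum over these vacua. Each term should be a mixed Chern-Simons phase, times a function of the masses, times a function of the Fayet-Iliopoulos (FI) parameters (see \cite{BCZ,Santilli} for later work). They gave such a formula for the one-node circular quiver with one flavor. For one node and several flavors, a formula was proposed by He and Nosaka \cite{HN} on the basis of computations at low rank. We know of no evaluation for general nodes and ranks.

A second open question concerns relations which are quadratic in the partition function. These were observed in the ABJ theory \cite{GHM} and identified with a $q$-Painlev\'e equation \cite{BGT}. Similar relations were then conjectured, and tested at low orders, for the mass-deformed ABJ theory \cite{Nosaka1,Nosaka2}, for a four-node Chern-Simons quiver \cite{BGKNT,MN} and for one-node YM quivers \cite{HN}.

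In this paper we address both questions. Our main result, formula \eqref{main}, evaluates the matrix model of every circular YM quiver with flavors, including the overall phase. It is a finite sum over the tie diagrams of Rim\'anyi and Shou \cite{RS}, which label the massive vacua, and it contains linear quivers as a special case. We draw two consequences. First, HW moves and mirror symmetry are bijections between the terms of dual partition functions, which strengthens the equalities of \cite{Assel}. Second, the grand partition functions obey the Hirota-Miwa equation \eqref{hirota} for every arrangement of D5- and NS5-branes. For one node we give a short independent derivation, which proves the conjecture of \cite{Nosaka1}.

The derivation combines three familiar ideas. As in the Fermi gas approach \cite{KWY2,MP,MM}, Cauchy determinants expand the integrand into abelian integrands. Each of these integrates to a sum of residues labelled by spanning trees, as in \cite{JK,GO}. The trees then assemble into new Cauchy determinants, one for each 5-brane of either type. The outcome resembles the expansion of isomonodromic tau functions in \cite{GL}.

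We work on the round sphere with no axial mass. We do not need the $\hat\delta$ distributions of \cite{Assel}, except in section \ref{sec:pq}. There we extend the formula to Chern-Simons and Gaiotto-Witten quivers by relying on the identities of \cite{Assel,HK}, and the result holds up to an overall phase.

Section \ref{sec:graphs} sets up the matrix models and the tie diagrams. Section \ref{sec:formula} states and derives the formula. Section \ref{sec:dualities} is devoted to dualities, section \ref{sec:bilinear} to bilinear relations and section \ref{sec:persp} to open questions. Appendix \ref{app:trees} computes the abelian integrals and appendix \ref{app:formulas} collects algebraic identities.

\section{Circular quivers and their graphs}
\label{sec:graphs}

We use the notations
\[
\sh x=2\sinh\pi x\ ,\qquad \ch x=2\cosh \pi x\ ,\qquad I_n=\{-\tfrac{n-1}{2},-\tfrac{n-3}{2},\dots,\tfrac{n-1}{2}\}\ ,
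\]
so that $\sh(x\pm\frac i2)=\pm i\ch x$.

\subsection{Graphs}

Following \cite{Assel}, a brane configuration is encoded in a graph $\Gamma$. This is a circle carrying $P\ge1$ D5-branes and $Q\ge1$ NS5-branes, with a number of D3-branes on each interval. For a 5-brane $c$, let $\Delta_c$ be the number of D3-branes on its right minus the number on its left. We mark a point of the circle, the \emph{cut}, and call $N_0$ the number of D3-branes there.

We unroll the circle into a periodic line, with D5-branes labelled by $a\in\bZ$ and NS5-branes by $b\in\bZ$ from left to right. The branes $1\le a\le P$ and $1\le b\le Q$ lie between two successive copies of the cut and form the \emph{cell}. The branes carry parameters $m_a$ and $t_b$ with
\begin{equation}
m_{a+P}=m_a+\mu\ ,\qquad t_{b+Q}=t_b+\nu\ .
\end{equation}
We call such sequences \emph{affine}, with periods $\mu$ and $\nu$.

The linking number of a 5-brane $c$ in the cell is $\Delta_c$ plus the number of 5-branes of the other type on its left in the cell. We write $l_a$ for D5-branes and $\hat l_b$ for NS5-branes, and extend them to affine sequences with periods $Q$ and $P$.

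\subsection{The matrix model}

A \emph{YM graph} has $\Delta_a=0$ for all D5-branes, and its cut is immediately to the left of the NS5-brane $b=1$. The node $U(N_j)$ lies between the NS5-branes $j$ and $j+1$, so $N_0=N_Q$. The D5-brane $a$ is a flavor of the node $j(a)=l_a$, and the node $j$ has $M_j$ flavors. The partition function is \cite{KWY}
\begin{equation}
Z=\int\prod_{j=1}^Q\frac{d^{N_j}x^j}{N_j!}\,
\frac{e^{2\pi i(t_j-t_{j+1})\sum_r x^j_r}\ \prod_{r<r'}\sh^2(x^j_r-x^j_{r'})}
{\prod_{r,r'}\ch(x^j_r-x^{j-1}_{r'})\ \prod_{a:\,j(a)=j}\prod_r\ch(x^j_r-m_a)}\ ,
\qquad x^{j+Q}=x^j+\mu\ .
\label{Z}
\end{equation}
Thus $\mu$ is the total bifundamental mass and $-\nu$ the total FI parameter. Both are set to zero in \cite{Assel}. Linear quivers have $N_0=0$. We allow complex parameters with $|{\rm Im}\,\mu|<\frac12$ and $|{\rm Im}\,m_a|<\frac12$ for $1\le a\le P$.

For good and ugly theories the integrand decays exponentially at real parameters \cite{KWY2}. We will split it into terms which need not decay, so we extend the meaning of the integral as follows. Give each of the $n$ eigenvalues $x_v$ its own FI parameter $\zeta_v$, and divide $\bR^n$ into chambers according to the ordering of $0,x_1,\dots,x_n$. In a chamber, use the variables $w_k=e^{-2\pi g_k}$, where the $g_k$ are the gaps between consecutive points. The integral over the chamber is a finite sum of terms
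\[
\int_{[0,1]^n}d^nw\ H(w)\prod_k w_k^{\sigma_k-1}\ ,
\]
where $H$ is smooth and the $\sigma_k$ are affine coordinates on the space of the $\zeta_v$. Each term converges for ${\rm Re}\,\sigma_k>0$ and continues meromorphically by integration by parts. We define the integral as the sum of these continuations over the chambers.

This operation is linear, and it gives the ordinary integral whenever the integrand decays exponentially. We will find that it is regular at $\zeta_v=t_j-t_{j+1}$ for generic $t$. For bad theories we take it as the definition of $Z$. It does not see the delta functions at special FI parameters discussed in \cite{CHM}.

\subsection{Tie diagrams and their weights}

Let $\Gamma$ be any graph. A \emph{tie} $(a,b)$ is a segment of the line joining the D5-brane $a$ to the NS5-brane $b$, modulo $(a,b)\sim(a+P,b+Q)$. A \emph{tie diagram} $S$ is a set of distinct ties whose projections cover each interval of the circle as many times as it has D3-branes. Distinctness is the s-rule. There are finitely many tie diagrams, and they label the torus fixed points of the bow variety of $\Gamma$ \cite{Nakajima,RS}.

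Choose real affine sequences $\beta_a$ and $\alpha_b$, the \emph{shifts}, and set
\begin{equation}
\ti m_a=m_a+i\beta_a\ ,\qquad \ti t_b=t_b+i\alpha_b\ .
\end{equation}
The parameters are \emph{generic} if $\ti m_a-\ti m_{a'}\notin i\bZ$ and $\ti t_b-\ti t_{b'}\notin i\bZ$ for all $a\ne a'$ and $b\neq b'$ in $\bZ$. We assume this throughout. The weight of $S$ has three ingredients.

\medskip\noindent{\bf Ends.} Each tie has a left end, of charge $\eta=+1$, and a right end, of charge $\eta=-1$. The charges of the ends on a 5-brane $c$ add up to $\Delta_c$. To define the \emph{argument} $u$ of an end, translate the tie so that this end is in the cell, and take the shifted parameter of the brane at the \emph{other} end. For an ordered list $O$ of ends, let
\begin{equation}
C(O)=\prod_{k<l}\sh(u_k-u_l)^{\eta_k\eta_l}\ .
\end{equation}
This is totally antisymmetric in the ends. List the ends on each 5-brane $c$ of the cell as $O_c$, and set
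\begin{equation}
\langle S\rangle=\sgn\cdot\prod_c C(O_c)\ .
\label{bracket}
\end{equation}
Here $\sgn$ is the signature of the permutation between two lists of all the ends. The first is the concatenation of the $O_c$, from left to right in the cell. The second gives the ends tie by tie, left end first. The result does not depend on the order chosen within $O_c$, nor on the order of the ties.

\medskip\noindent{\bf Crossings.} A tie contributes a factor for each 5-brane that it passes over:
\begin{equation}
X_S=\prod_{(a,b)\in S}\ \prod_{a'\ {\rm between}}\frac1{\sh(\ti m_a-\ti m_{a'})}\ \prod_{b'\ {\rm between}}\frac1{\sh(\ti t_b-\ti t_{b'})}\ ,
\end{equation}
where $a'$ and $b'$ run over the branes strictly between $a$ and $b$ on the line.

\medskip\noindent{\bf Mixed Chern-Simons term.} Write each tie as $(a,b+nQ)$ with $a$ and $b$ in the cell, and let $\epsilon$ be the charge of its NS5 end. Define
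\begin{equation}
K_S(m,t)=\sum_{\rm ties}\epsilon\,\varphi\ ,\qquad \varphi=m_at_b+n(\nu m_a-\mu t_b)-\tfrac12n^2\mu\nu\ .
\label{K}
\end{equation}
This is a bilinear form on affine sequences, so $K_S(\beta,\alpha)$ is defined too. Counting the passages over the cut gives $\sum\epsilon\,n=-N_0$.

\medskip
The weight of the tie diagram is
\begin{equation}
W_S=e^{2\pi i[K_S(m,t)+K_S(\beta,\alpha)]}\ X_S\,\langle S\rangle\ .
\label{W}
\end{equation}

\section{Explicit partition functions}
\label{sec:formula}

\subsection{The formula}

Call the shifts \emph{admissible} if
\begin{equation}
\beta_a=\frac{l_a-1}{2}+h_a\quad{\rm with}\quad h_a=h_{a+P}\in\bZ\ ,\qquad\quad \alpha_b\in\frac{\hat l_b-1}2+\bZ\ .
\end{equation}
The \emph{standard} shifts are $\beta_a=\frac12(l_a-1)$ and $\alpha_b=\frac12(\hat l_b-1)$. The extra freedom will be used in sections \ref{sec:dualities} and \ref{sec:bilinear}. Let $\kappa$ be the period of $\alpha$.

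Our main result is that, for every YM graph, generic parameters and admissible shifts,
\begin{equation}
\boxed{\quad Z=\omega\ e^{-2\pi iN_0\,\mu\,(t_1+\nu/2)}\sum_{S}W_S\quad}
\label{main}
\end{equation}
where the sum runs over the tie diagrams and $\omega$ is the eighth root of unity
\begin{align}
\omega={}&(-1)^{N_0+\sum_{a=1}^Ph_aN_{j(a)}}\ i^{\,\sum_{j=1}^QN_j(N_j-N_{j-1}+M_j)}\nonumber\\
&\times\exp\Big(-\pi i\sum_{j=1}^Q jN_j(\alpha_j-\alpha_{j+1})-\pi i\,QN_0\big(\alpha_1+\tfrac\kappa2\big)\Big)\ .
\label{omega}
\end{align}
In particular $Z=0$ if there is no tie diagram. When the integrand decays exponentially, $Z$ is continuous in the parameters. Its value at non-generic points, such as $\mu=\nu=0$, is then the limit of \eqref{main}.

All the numerators in $W_S$ cancel. To see this, set $\chi_{ab}=1$ if $b$ is to the left of $a$ and not tied to it, or to the right of $a$ and tied to it. Set $\chi_{ab}=0$ otherwise. Take $a<a'$, and let $\theta,\theta'\in\{0,1\}$ indicate whether $a,a'$ are tied to a given $b$. This NS5-brane contributes to the exponent of $\sh(\ti m_a-\ti m_{a'})$ the amount
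\[
\theta\theta'-\theta'\ ,\qquad -\theta\theta'\ ,\qquad \theta\theta'-\theta\ ,
\]
according to whether it is to the left of both, between them, or to the right of both. In each case this equals $-\chi_{ab}(1-\chi_{a'b})$. The same count applies to the FI parameters, so
\begin{equation}
X_S\langle S\rangle=\pm\prod_{a=1}^P\prod_{a'>a}\frac1{\sh(\ti m_a-\ti m_{a'})^{d_{aa'}}}\ \prod_{b=1}^Q\prod_{b'>b}\frac1{\sh(\ti t_b-\ti t_{b'})^{\hat d_{bb'}}}\ ,
\label{product}
\end{equation}
with $d_{aa'}=\sum_b\chi_{ab}(1-\chi_{a'b})$ and $\hat d_{bb'}=\sum_a(1-\chi_{ab})\chi_{ab'}$. The products are finite. The table $\chi$ is the Maya diagram of the vacuum, and similar counts describe the tangent weights of bow varieties \cite{FS,GR}.

Each product in \eqref{product} is, up to a phase, a twisted character of finitely many free bosons. This is the factorized form conjectured in \cite{GO}. That conjecture also identifies the two factors with traces on Verma modules, and we do not prove this part.

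For $Q=1$, the lengths of the ties on the two sides of a D5-brane are the Frobenius coordinates of a Young diagram. Then \eqref{main} is a sum over $P$-tuples of Young diagrams with $N_0$ boxes in total, as found in \cite{GO} for $P=1$ and proposed in \cite{HN} for general $P$.

\subsection{Derivation}

\noindent{\bf Step 1: abelian integrands.} Set $y^j_r=x^j_r+\frac{ij}2$ for all $j\in\bZ$. Regard each eigenvalue of the node $j$ as a segment from the NS5-brane $j$ to the NS5-brane $j+1$. Its two ends have charges $+1$ and $-1$, and both have argument $y^j_r$. As before, we translate each end into the cell. The rule \eqref{bracket} then defines a bracket $\langle y\rangle$.

To compute it, list on the NS5-brane $j$ first the ends from the node $j-1$ in reverse order, then the ends from the node $j$. This gives $\sgn=(-1)^{N_0}$. Using $\sh(y^{j-1}-y^j)=-i\ch(x^j-x^{j-1})$, we find
\begin{equation}
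\prod_{j=1}^Q\frac{\prod_{r<r'}\sh^2(x^j_r-x^j_{r'})}{\prod_{r,r'}\ch(x^j_r-x^{j-1}_{r'})}
=(-1)^{N_0}\,i^{\,\sum_jN_j(N_j-N_{j-1}-1)}\ \langle y\rangle\ .
\label{ybracket}
\end{equation}
The flavor factors are
\begin{equation}
\frac1{\ch(x^{j(a)}_r-m_a)}=\frac{i\,(-1)^{h_a}}{\sh(y^{j(a)}_r-\ti m_a)}\ .
\label{flavor}
\end{equation}

Now expand each factor $C$ in $\langle y\rangle$ with the Pfaffian formula \eqref{pf}. A term of the expansion pairs some eigenvalues across NS5-branes. We call such a pair a \emph{link}, and it carries one factor $1/\ch$. An eigenvalue has at most one link on each side, so the links form disjoint open or closed lines.

Each term is an abelian integrand of the type treated in appendix \ref{app:trees}. Its network has the links as edges, together with an edge from each eigenvalue to the root $*$ for each flavor of its node. A circuit of this network is either a closed line, or a piece of a line with a flavor edge at each extremity. In both cases the constant $\gamma$ of appendix \ref{app:trees} is $e^{2\pi(\ti m_a-\ti m_{a'})}$ with $a\neq a'$. Hence $\gamma\ne1$, and \eqref{trees} applies.

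Under $x^j_r\to x^j_r+i$ every term is multiplied by the same number,
\begin{equation}
(-1)^{N_{j-1}+N_{j+1}+M_j}\,e^{-2\pi(t_j-t_{j+1})}=e^{-2\pi(\ti t_j-\ti t_{j+1})}\ .
\label{mult}
\end{equation}
The equality follows from $\hat l_{j+1}-\hat l_j=N_{j+1}-2N_j+N_{j-1}+M_j$ and the admissibility of $\alpha$.

\medskip\noindent{\bf Step 2: trees.} A spanning tree partitions the eigenvalues into \emph{strands}. On the unrolled line, a strand $(b,a,b')$ has one eigenvalue in each of the nodes $b,\dots,b'-1$. These are joined by links, and attached to $*$ by a single flavor $a$ lying between $b$ and $b'$. We take $a$ in the cell. We choose the evaluation point in \eqref{trees} so that $y=\ti m_a$ along the strand, that is
\begin{equation}
x^j=m_a+i\delta_j\ ,\qquad \delta_j=\beta_a-\tfrac j2\ .
\end{equation}

Write $\lambda_e=e^{-2\pi\xi_e}$. By \eqref{mult}, $\xi_e$ is the sum of $\ti t_j-\ti t_{j+1}$ over the eigenvalues beyond $e$. The factor of the edge $e$ in \eqref{trees} is then $e^{2\pi s_e\xi_e}$ times $(-1)^{\frac12-s_e}/\sh\xi_e$, with the following values.
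\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|}\hline
edge & $s_e$ & $\xi_e$ & $(-1)^{\frac12-s_e}/\sh\xi_e$\\\hline
link across an NS5 $c$ to the left of $a$ & $\frac12$ & $\ti t_b-\ti t_c$ & $1/\sh(\ti t_b-\ti t_c)$\\
link across an NS5 $c$ to the right of $a$ & $-\frac12$ & $\ti t_c-\ti t_{b'}$ & $1/\sh(\ti t_{b'}-\ti t_c)$\\
flavor $a$ & $h_a-\frac12$ & $\ti t_b-\ti t_{b'}$ & $i^2(-1)^{h_a}/\sh(\ti t_b-\ti t_{b'})$\\\hline
\end{tabular}
\end{center}
These factors are finite, which is the regularity announced in section \ref{sec:graphs}. The first two rows are the NS5 crossing factors of the ties $(a,b)$ and $(a,b')$. By \eqref{flavor}, the flavor factors which are not in the tree give the D5 crossing factors of these ties, each multiplied by $i(-1)^{h_{a'}}$.

Next, fix the tree and sum over all terms of the Pfaffian expansion which contain its links. Consider a link from $v$ on the left to $v'$ on the right, and put its two ends, in this order, at the head of their list. The terms containing the link add up to its Pfaffian entry times $C$ of the remaining ends. The entry, multiplied by $\ch(x_{v'}-x_v)$, equals $i$ at $y_v=y_{v'}$. Deleting the two ends causes no sign in \eqref{bracket}, because they are also adjacent, in the same order, when the segments $v,v'$ are listed consecutively.

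So each link of the tree gives a factor $i$ and merges two segments. What remains of $\langle y\rangle$ is the bracket of the strands, whose ends on $b$ and $b'$ have argument $\ti m_a$.

We can now collect the constants. There is a factor $i(-1)^{h_a}$ for each pair of an eigenvalue and a flavor of its node, and one more $i$ for each of the $\sum_jN_j$ edges of the tree. Together with \eqref{ybracket}, this is the first line of \eqref{omega}.

\medskip\noindent{\bf Step 3: exponentials.} The number $\delta_j$ is the sum of the $s_e$ along the path from $*$ to the eigenvalue $x^j$. Therefore $\sum_es_e\xi_e=\sum_j\delta_j(\ti t_j-\ti t_{j+1})$ on each strand. Write $j=j_0+n_jQ$ with $1\le j_0\le Q$, so that the integration variable is $x^j-n_j\mu$. The FI term times $\prod_e e^{2\pi s_e\xi_e}$ is
\begin{equation}
\exp 2\pi i\sum_{j=b}^{b'-1}\Big[(t_j-t_{j+1})(m_a-n_j\mu)+(\alpha_j-\alpha_{j+1})\big(\beta_a-n_j\tfrac Q2\big)-\tfrac{j_0}2(\alpha_j-\alpha_{j+1})\Big]\ .
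\end{equation}
The first term telescopes. It equals $F_j-F_{j+1}$, where $F_j=\varphi+n_j\mu(t_1+\frac\nu2)$ and $\varphi$ is given by \eqref{K} for the tie $(a,j)$. Its sum over all strands is thus
\[
K_S(m,t)-N_0\,\mu\,(t_1+\tfrac\nu2)\ ,
\]
where $S$ is the collection of the ties $(a,b)$ and $(a,b')$. In the same way the second term gives $K_S(\beta,\alpha)-N_0\frac Q2(\alpha_1+\frac\kappa2)$. The third gives $-\frac12\sum_jjN_j(\alpha_j-\alpha_{j+1})$. We have obtained all the exponentials in \eqref{W}, \eqref{main} and \eqref{omega}.

\medskip\noindent{\bf Step 4: resummation.} If a tie occurs twice in $S$, two ends on the same NS5-brane have the same charge and argument, and the bracket of the strands vanishes. Otherwise $S$ is a tie diagram and the strands are distinct. Each set of strands then comes from exactly $\prod_jN_j!$ trees, which cancels the Weyl factors in \eqref{Z}.

Conversely, the sets of strands that give a tie diagram $S$ are the ways of pairing, on each D5-brane, the ends of charge $-1$ with those of charge $+1$. The only factor not yet used is $1/\sh(\ti t_b-\ti t_{b'})$ for each strand. This is the entry of \eqref{pf}, with $\Delta=0$, for the two D5 ends of the strand. Inserting these two ends between the NS5 ends of the strand turns the strand-by-strand list into the tie-by-tie list. So the sum over pairings is the Pfaffian expansion of $\prod_aC(O_a)$, with the signs prescribed by \eqref{bracket}. It completes the bracket of the strands to $\langle S\rangle$, and \eqref{main} is proved.

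\subsection{Two checks by hand}

We use the standard shifts. The theory $T(SU(2))$ has $Q=2$, $(N_1,N_2)=(1,0)$ and $M_1=2$. The shifts vanish in the cell and $\omega=-i$. In each of the two diagrams, one D5-brane is tied to both NS5-branes. We obtain
\[
Z=-i\,\frac{e^{2\pi i(t_1-t_2)m_1}-e^{2\pi i(t_1-t_2)m_2}}{\sh(t_1-t_2)\,\sh(m_1-m_2)}\ ,
\]
in agreement with the direct integration in \cite{Assel}.

Next take $P=Q=1$, $N_0=2$ and $m_1=t_1=0$. Here $\beta_1=0$, $\alpha_1=-\frac12$ and $\omega=i$. The diagrams $\{(1,1),(1,3)\}$ and $\{(1,0),(1,2)\}$ have weights $-e^{4\pi i\mu\nu}/D$ and $1/D$, with $D=\ch\mu\,\ch\nu\,\sh2\mu\,\sh2\nu$. Hence
\[
Z=\frac{2\sin(2\pi\mu\nu)}{D}\ \longrightarrow\ \frac1{16\pi}\qquad{\rm as}\quad\mu,\nu\to0\ .
\]
This is the known value for the dual theory, ABJM at level one and rank two \cite{Okuyama}.

\section{Dualities, vacuum by vacuum}
\label{sec:dualities}

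The weights $W_S$ are defined for every graph, whether or not it describes a gauge theory. We can therefore follow a single vacuum through a sequence of brane moves. Each 5-brane keeps its parameter and its shift when it moves.

\subsection{5-brane moves}
\label{sec:moves}

Let $c$ and $c'$ be adjacent 5-branes in the cell, with $c$ on the left, and let $\ti u_c,\ti u_{c'}$ be their shifted parameters. Let $N_L,N,N_R$ be the numbers of D3-branes on their left, between them and on their right. We call $\Gamma'$ the graph in which they are exchanged.

\medskip\noindent{\bf HW move.} Suppose that the two branes are the D5-brane $a$ and the NS5-brane $b$, and let $\tau$ be the short tie between them. Obtain $S'$ from $S$ by removing $\tau$ if it is present and adding it if it is absent. Every other tie contributes equally to $N+N'$ and to $N_L+N_R$, where $N'$ is the new middle rank. So $S\mapsto S'$ is a bijection onto the tie diagrams with $N'=N_L+N_R-N+1$, as observed in \cite{RS}. We claim that
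\begin{equation}
\boxed{\quad W_S(\Gamma)=(-1)^{\Delta_c(\Delta_{c'}+1)}\ e^{2\pi i\epsilon\,(m_at_b+\beta_a\alpha_b)}\ W_{S'}(\Gamma')\quad}
\label{HWmove}
\end{equation}
where $\epsilon=+1$ if $c$ is the NS5-brane and $\epsilon=-1$ otherwise. The factor does not depend on $S$. The linking numbers are unchanged, so admissible shifts remain admissible.

Assume first that $\tau\in S$. The exponential in \eqref{HWmove} is the contribution of $\tau$ to \eqref{W}. Put its ends last in $O_c$ and first in $O_{c'}$, so that deleting them does not change $\sgn$. Let $n$ and $n'$ be the numbers of other ends on $c$ and $c'$.

In $C(O_c)$, the end of $\tau$ contributes $\prod_k\sh(u_k-\ti u_{c'})^{\eta_k}$. The ties with $\eta_k=+1$ pass over $c'$ in $\Gamma$, and their crossing factors cancel the numerator. The denominator consists of the crossing factors that the ties with $\eta_k=-1$ acquire in $\Gamma'$. The same happens on $c'$, with an extra sign $(-1)^{n'}$ because the end of $\tau$ comes first there. Exchanging the two lists gives $(-1)^{nn'}$. Since $n\equiv\Delta_c+1$ and $n'\equiv\Delta_{c'}+1$ modulo $2$, the total sign is that of \eqref{HWmove}.

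If $\tau\notin S$, apply this result to the inverse move. In $\Gamma'$ the left and right branes have charges $\Delta_{c'}+1$ and $\Delta_c-1$, and $\epsilon$ is reversed. This gives \eqref{HWmove} again.

\medskip\noindent{\bf Branes of the same type.} This move was excluded in \cite{Assel}. Let each brane carry its ties along, so that $N'=N_L+N_R-N$. In $\Gamma$, the ties with their left end on $c$ pass over $c'$, and those with their right end on $c'$ pass over $c$. In $\Gamma'$ it is the other ties ending on these branes that do so. Including the sign from the exchange of lists, we get
\begin{equation}
W_S(\Gamma)=(-1)^{\Delta_{c'}(\Delta_c+1)}\ \sh(\ti u_c-\ti u_{c'})^{\Delta_{c'}-\Delta_c}\ W_S(\Gamma')\ .
\end{equation}
This is the term-by-term form of the dualities with decoupled free fields of \cite{Yaakov,Kubo2}.

\medskip\noindent{\bf Moving the cut.} Move the cut past the first brane $c$ of the cell. Then $\sgn$ changes by $(-1)^{\Delta_c}$. If $c$ is an NS5-brane, its ties are relabelled by $(t_1,n)\to(t_1+\nu,n-1)$, and $K_S(m,t)$ changes by $\Delta_c\,\mu(t_1+\frac\nu2)$. If $c$ is a D5-brane, the change is $-\Delta_c\,\nu(m_1+\frac\mu2)$. The same rules apply to $K_S(\beta,\alpha)$.

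The linking numbers of the other type decrease by one, so we lower their shifts by $\frac12$. For $\beta$, this changes $K_S(\beta,\alpha)$ by $-\frac12(\sum_b\Delta_b\alpha_b-N_0\kappa)$, and the case of $\alpha$ is analogous. All these changes are independent of $S$.

\subsection{Mirror symmetry}

Let $\Gamma^\vee$ be the graph $\Gamma$ with the two types of 5-branes exchanged, and with
\begin{equation}
(m^\vee,t^\vee)=(t,-m)\ ,\qquad(\beta^\vee,\alpha^\vee)=(\alpha,-\beta)\ .
\end{equation}
If the shifts of $\Gamma$ are standard, those of $\Gamma^\vee$ are admissible, because $2\beta_a\in\bZ$. The two graphs have the same tie diagrams. For each tie $\epsilon$, $n$ and $\varphi$ change sign, so $K_S$ is invariant. The only other change is $\ti m\to-\ti m$ in $X_S\langle S\rangle$, which gives a sign for each factor involving the masses.

Let us count these factors modulo $2$. An NS5-brane with $R_b$ right ends has $\Delta_b+2R_b$ ends in all, and contributes $\frac12\Delta_b(\Delta_b-1)+R_b$. A D5-brane with $L_a$ left ends and $N^+_a$ D3-branes on its right is passed over $N^+_a-L_a$ times. Since $\sum_bR_b=\sum_aL_a$,
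\begin{equation}
W_S(\Gamma^\vee)=(-1)^{\sum_b\frac12\Delta_b(\Delta_b-1)+\sum_aN^+_a}\ W_S(\Gamma)\ .
\end{equation}

Now let $\Gamma$ be the graph of a good YM quiver $A$. The graph of its mirror $B$ is reached from $\Gamma^\vee$ by HW moves and moves of the cut. Each of these multiplies all weights by a common, explicit phase. Applying \eqref{main} to $A$ and $B$, we conclude that $Z_A$ and $Z_B$ agree term by term, up to a single overall phase.

\subsection{Chern-Simons and Gaiotto-Witten quivers}
\label{sec:pq}

Consider a graph with any two distinct types of 5-branes. We use two published results. The matrix model is invariant up to a phase under $SL(2,\bZ)$ \cite{Assel}. It is also invariant up to a phase under HW moves, and vanishes if a move produces a negative rank \cite{Assel,HK}.

By the first result we may take the branes to be D5-branes and $(p,q)$-5branes with $p>0$. Let $j(a)$ label the interval between $(p,q)$-5branes that contains the D5-brane $a$. We assume that the linking numbers $\Delta_a+p\,j(a)$ are non-decreasing in $a$. HW moves then bring the graph to a form where $0\le\Delta_a<p$, with $\Delta_a$ non-decreasing within each interval. Let $N_j$ be the rank immediately to the right of the $j$th $(p,q)$-5brane.

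We recall the factors of \cite{Assel}, in terms of eigenvalues $\sigma=px$ and omitting factorials. A $(p,q)$-5brane with $N$ eigenvalues $x$ on its left and $N'$ eigenvalues $x'$ on its right gives
\[
p^{-\frac{N+N'}2}\,e^{-2\pi it(\sum x-\sum x')}\,e^{\pi i pq(\sum x^2-\sum x'^2)}\ \frac{\prod_{r<r'}\sh(x_r-x_{r'})\prod_{r<r'}\sh(x'_r-x'_{r'})}{\prod_{r,r'}\ch(x_r-x'_{r'})}\ .
\]
A D5-brane transmits each eigenvalue on its left with the factor $1/\ch(px-m_a+\frac i2\Delta_a)$. It also creates $\Delta_a$ eigenvalues, which $\hat\delta$ distributions freeze at
\[
x_{a,r}=\frac{m_a+ir}{p}\ ,\qquad r\in I_{\Delta_a}\ .
\]
A $\hat\delta$ acts by evaluation when no pole lies between the real axis and its support.

In each interval we integrate the $\hat\delta$'s from right to left. By \eqref{trig}, the factor of a transmitted eigenvalue combines with its Vandermonde factors as
\begin{equation}
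\frac{\prod_{r\in I_{\Delta_a}}\sh(x-x_{a,r})}{\ch(px-m_a+\frac i2\Delta_a)}=\frac{i^{-\Delta_a}}{\prod_{r\in I_{p-\Delta_a}}\ch(x-x_{a,r})}\ .
\end{equation}
The poles of this function have $|{\rm Im}\,x|\ge\frac{\Delta_a+1}{2p}$, and those of the bifundamental have $|{\rm Im}\,x|\geq\frac12$. With our ordering of the $\Delta_a$, every $\hat\delta$ thus acts by evaluation. For the unfrozen eigenvalues the Gaussians cancel, and the powers of $p$ cancel against the Jacobian. Up to a phase we obtain
\begin{equation}
Z=Z_{\rm YM}\ \prod_{a=1}^P\Big(p^{-\frac{\Delta_a}2}\!\!\prod_{\substack{r,r'\in I_{\Delta_a}\\ r>r'}}\!\!2\sin\frac{\pi(r-r')}p\Big)
\prod_{\substack{a<a'\\ j(a)=j(a')}}\ \prod_{\substack{r\in I_{\Delta_a}\\ r'\in I_{p-\Delta_{a'}}}}\frac1{\ch(x_{a,r}-x_{a',r'})}\ .
\end{equation}

Here $Z_{\rm YM}$ is the integral \eqref{Z} with ranks $N_j$, in which each D5-brane is replaced by $p$ flavors of masses $x_{a,r}$. Those with $r\in I_{p-\Delta_a}$ belong to the node $j(a)$, and those with $r\in I_{\Delta_a}$ to the node $j(a)+1$. Their $p$ shifted masses are distinct modulo $i$, so \eqref{main} evaluates $Z_{\rm YM}$ at generic $\mu,\nu$. The model of \cite{Assel} is the limit $\mu,\nu\to0$, when the integrand decays.

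This splitting of a 5-brane into flavors is known for the ABJ theory \cite{AHS,Honda} and for other rank deformations \cite{Kubo1}. It parallels the magnetic quiver rule of Marino and Sperling, reviewed in \cite{Santilli}. What we add is the evaluation of the resulting integral.

\section{Bilinear relations}
\label{sec:bilinear}

\subsection{The Hirota-Miwa equation}

Fix the order of the D5- and NS5-branes and the cut. For charges with $\sum_c\Delta_c=0$, define the formal series
\begin{equation}
\T=\sum_{N_0\ge0}z^{N_0}\sum_SW_S\ .
\end{equation}
Any graph that has a tie diagram can be brought to YM form by the moves of section \ref{sec:moves}. So for admissible shifts the coefficients of $\T$ are YM partition functions, up to the explicit factors found above and to analytic continuation in the masses.

A \emph{step} $(c,s)$, with $s=\pm1$, raises $\Delta_c$ by one and changes the parameters of $c$ and of its translates by
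\begin{equation}
{\rm NS5:}\ \ (t_b,\alpha_b)\to(t_b-\tfrac{is}2,\ \alpha_b+\tfrac s2)\ ,\qquad
{\rm D5:}\ \ (m_a,\beta_a)\to(m_a+\tfrac{is}2,\ \beta_a-\tfrac s2)\ .
\end{equation}
It preserves $\ti m$, $\ti t$ and admissibility. By \eqref{K}, it multiplies the exponential in \eqref{W} by
\begin{equation}
\exp\Big(\pi s\sum_{k\in O_c}\eta_ku_k\Big)\ .
\label{step}
\end{equation}

Start from any charges with $\sum_c\Delta_c=-2$. Choose four distinct steps $(c_I,s_I)$, numbered from left to right, with $s=+1$ before $s=-1$ on the same brane. Let $\T_{IJ}$ be the series obtained after the steps $I$ and $J$. Then
\begin{equation}
\boxed{\quad\T_{12}\,\T_{34}-\T_{13}\,\T_{24}+\T_{14}\,\T_{23}=0\quad}
\label{hirota}
\end{equation}
This is the Hirota-Miwa equation \cite{Miwa}. As is usual for tau functions, we derive it by writing the six series as limits of minors of one matrix.

\medskip\noindent{\bf A common Pfaffian.} Up to a given order in $z$, only a finite set $B$ of ties contributes. For $\tau\in B$, let $w_\tau$ be the product of $z^{|n|}$, of its crossing factors and of its exponential in \eqref{W}, computed before the steps. Add four auxiliary ends $e_I$, of charge $-1$ and generic real argument $U_I$, on the branes $c_I$. For $I<J$ define
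\[
F_{IJ}=\sum_{S\subset B}\langle e_Ie_J,S\rangle\prod_{\tau\in S}w_\tau\ .
\]
The bracket treats $(e_I,e_J)$ as one more tie. The sum is restricted to those $S$ for which the total charge on each brane, including $e_I$ and $e_J$, is $\Delta_c$.

Let $G$ be the block-diagonal antisymmetric matrix with one block \eqref{entries} for each brane $c$, taken with $\Delta=\Delta_c$. Its indices are the ends of all ties in $B$, the $e_I$, and the extra indices of all blocks, which we collect in a list $E$. List the ends of $S$ tie by tie. Then $\Pf G(e_I,e_J,S,E)$ vanishes unless the charge condition holds. When it holds, \eqref{pf} shows that this Pfaffian equals $\langle e_Ie_J,S\rangle$, up to a sign from reordering $E$ which depends only on the $\Delta_c$.

Define the antisymmetric matrix $G'$ by adding $1/w_\tau$ to the entry of $G$ from the left end to the right end of each $\tau$. Expanding in these new entries gives
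\[
F_{IJ}=\pm\Pf G'(e_I,e_J,A)\prod_{\tau\in B}w_\tau\ ,\qquad A=(B,E)\ ,
\]
with the same sign for all $I,J$. Moreover $\Pf G'(A)=0$, because a set of ties has total charge $0$ and not $-2$. The identity \eqref{knuth} now gives
\begin{equation}
F_{12}F_{34}-F_{13}F_{24}+F_{14}F_{23}=0\ .
\label{fay}
\end{equation}

\medskip\noindent{\bf The limit.} Put the auxiliary ends at the head of their lists and send $U_I\to s_I\infty$, so that $\sh(U_I-u)\sim s_I\,e^{\pi s_I(U_I-u)}$. Define
\[
\rho_I=(-1)^{\sum_{c<c_I}\Delta_c}\,\big(s_I\,e^{-\pi s_IU_I}\big)^{\Delta_{c_I}+1}\ .
\]
If $c_I\ne c_J$, the ties have total charge $\Delta_{c_I}+1$ on $c_I$. The end $e_I$ then produces the factor \eqref{step} and the second factor of $\rho_I$, and likewise for $e_J$. Moving $e_I$ and $e_J$ to the front of the concatenated list gives the first factors of $\rho_I$ and $\rho_J$. It also gives an extra $-1$, since $e_J$ does not pass $e_I$.

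If $c_I=c_J$, this extra sign is absent and the ties have charge $\Delta_{c_I}+2$. There is instead an additional factor $-e^{-\pi(U_I-U_J)}\sh(U_I-U_J)$, which tends to $-1$.

In both cases $F_{IJ}/(\rho_I\rho_J)\to-\T_{IJ}$. Dividing \eqref{fay} by $\rho_1\rho_2\rho_3\rho_4$ and taking the limit proves \eqref{hirota}.

\subsection{One-node quivers and the ABJ theory}

For one node the same mechanism can be applied directly to the integrals, and this is the quickest way to fix the constants. Let $\K(x,x')=1/\ch(x-x'+\mu)$. For an integrable function $V$, define the Fredholm determinant
\begin{equation}
\Xi[V](z)=\sum_{N\ge0}\frac{z^N}{N!}\int d^Nx\ \prod_rV(x_r)\ \det\K(x_r,x_{r'})\ .
\end{equation}
By the Cauchy formula \eqref{cauchy}, this generates the integrals \eqref{Z} with $Q=1$ when $V=e^{-2\pi i\nu x}/\prod_a\ch(x-m_a)$.

Let $\Xi(w;v)$ and $\Xi(w_1,w_2;v_1,v_2)$ be the Fredholm minors, obtained by bordering each determinant with rows at the points $w$ and columns at the points $v$. They obey the classical identity \cite{Hurwitz}
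\[
\Xi\cdot\Xi(w_1,w_2;v_1,v_2)=\Xi(w_1;v_1)\,\Xi(w_2;v_2)-\Xi(w_1;v_2)\,\Xi(w_2;v_1)\ .
\]
By \eqref{cauchy}, each minor is $\det\K(w,v)$ times a function $\Xi$ with a modified $V$. Each row $w_I$ multiplies $V$ by
\[
f_I(x)=\frac{\sh(w_I-x)}{\ch(w_I-x+\mu)}\ ,
\]
and each column $v$ multiplies it by $\sh(v-x)/\ch(x-v+\mu)$. We take $|{\rm Im}(w_I+\mu)|<\frac12$ and $v$ real, so these factors are bounded.

As $v\to\pm\infty$, the column factor tends to $\pm e^{\pm\pi\mu}$, and $\K(w,v)\sim e^{\pm\pi(w+\mu-v)}$. Sending $v_1\to+\infty$ and $v_2\to-\infty$, dominated convergence gives
\begin{align}
\sh(w_1-w_2)\ \Xi[V](z)\ \Xi[Vf_1f_2](-z)={}&e^{\pi(w_1-w_2)}\ \Xi[Vf_1](e^{\pi\mu}z)\ \Xi[Vf_2](-e^{-\pi\mu}z)\nonumber\\
&-e^{\pi(w_2-w_1)}\ \Xi[Vf_1](-e^{-\pi\mu}z)\ \Xi[Vf_2](e^{\pi\mu}z)\ .
\label{onenode}
\end{align}
For $w_I=m_a\pm\frac i2$, the factor $f_I$ replaces the mass $m_a$ by $m_a+\mu\pm\frac i2$ and multiplies $V$ by $\pm i$. Thus \eqref{onenode} is a bilinear difference equation in the flavor masses, of the kind conjectured in \cite{HN}.

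Consider now the $U(N)_k\times U(N+M)_{-k}$ ABJ theory with $0\le M\le k$. For real $\mu,\nu$, set
\begin{equation}
\Xi_M=\Xi[V_M]\ ,\qquad V_M(x)=\frac{e^{-2\pi i\nu x}}{\prod_{r\in I_{k-M}}\ch(x-\frac{ir}k)\ \prod_{r\in I_M}\ch(x-\mu-\frac{ir}k)}\ .
\end{equation}
We use the closed string form of the ABJ matrix model \cite{AHS,Honda}, as given in section 3.1 of \cite{Nosaka1} with masses $\mathsf m_1=2\pi\mu$ and $\mathsf m_2=2\pi\nu/k$. By \eqref{trig}, it states that the grand partition function, divided by its $N=0$ term, is\footnote{The variable of \cite{Nosaka1} is $2\pi kx+\pi iM$. For $M\le k/2$ the corresponding shift of contour crosses no pole. For larger $M$ we understand the closed string form with $x$ real, a contour which keeps the poles on the same sides for all $M\le k$.}
\begin{equation}
\Xi_M\Big(\big(i\,e^{(\mathsf m_1+\mathsf m_2)/2}\big)^Mz\Big)\ .
\label{dictionary}
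\end{equation}

For $1\le M\le k-1$, apply \eqref{onenode} with $V=V_{M-1}$ and $w_1=-w_2=\frac{iM}{2k}$. Since $\sh(\pm\frac{iM}{2k}-x)=\pm i\ch(x\pm i\frac{k-M}{2k})$, we have
\[
Vf_1=i\,e^{\pi\nu/k}\,V_M(x-\tfrac i{2k})\ ,\qquad Vf_2=-i\,e^{-\pi\nu/k}\,V_M(x+\tfrac i{2k})\ ,\qquad Vf_1f_2=V_{M+1}\ .
\]
The poles of $V_M$ are at distance at least $1/k$ from the real axis. The shifts by $\frac i{2k}$ can therefore be removed by translating all the eigenvalues together. Replacing $z$ by $iz$ and multiplying by $-e^{\pi iM/k}$, we obtain
\begin{equation}
\boxed{\begin{aligned}
\ (1-e^{2\pi iM/k})\ \Xi_{M-1}(iz)\,\Xi_{M+1}(-iz)={}&\ \Xi_M(e^{\pi(\mu-\nu/k)}z)\ \Xi_M(e^{-\pi(\mu-\nu/k)}z)\\
-\,e^{2\pi iM/k}&\ \Xi_M(-e^{\pi(\mu+\nu/k)}z)\ \Xi_M(-e^{-\pi(\mu+\nu/k)}z)\
\end{aligned}}
\end{equation}
For $\mathsf m_1=\mathsf m_2$, and with the dictionary \eqref{dictionary}, this is the conjecture (3.1) of \cite{Nosaka1}. It extends by analyticity to $|{\rm Im}\,\mathsf m_{1,2}|<\pi$. This range includes the imaginary masses at which \cite{Nosaka1} identifies it with the affine $q$-Toda equations. At zero mass it is the $q$-Painlev\'e III$_3$ equation of \cite{GHM,BGT}. An extension to unequal masses was conjectured in \cite{Nosaka2}.

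\section{Perspectives}
\label{sec:persp}

We have evaluated the matrix models of circular quivers as sums over tie diagrams. The weight of a diagram treats D5- and NS5-branes alike, with one Cauchy determinant on each. This symmetry makes the dualities hold vacuum by vacuum, and the determinants lead to the bilinear relations.

Several questions remain. To complete the conjecture of \cite{GO} for these theories, one should identify the two factors in \eqref{product} with traces on Verma modules and include operator insertions. The results of \cite{DKK} on vertex functions may help here. We have not worked out the dictionary between our equations and those of \cite{BGKNT,MN,HN}, and we do not know whether all forty relations of \cite{MN} follow from \eqref{hirota} and the brane moves. Finally, our derivation depends on the Cauchy formula, which is lost at generic squashing or axial mass. Quivers with orientifold planes on the round sphere look more accessible.

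\appendix

\section{Abelian integrals}
\label{app:trees}

Consider a network with vertices $v=1,\dots,n$ and a root $*$, where loops and multiple edges are allowed. Set $x_*=0$. An edge $e$ between $v$ and $v'$ carries a function $\ell_e=\pm(x_v-x_{v'}+{\rm const})$, with $|{\rm Im\ const}|<\frac12$. Let
\[
f=\frac{e^{2\pi i\zeta\cdot x}\,R(x)}{\prod_e\ch\ell_e}\ ,
\]
where $R$ is a Laurent polynomial in the $e^{\pi x_v}$. We make two assumptions.
\begin{itemize}
\item Under $x_v\to x_v+i$, the function $f$ is multiplied by a constant $\lambda_v$.
\item For each circuit, choose the signs of the $\ell_e$ so that their sum is constant. Then $\gamma=\prod_e(-e^{2\pi\ell_e})$ differs from $1$.
\end{itemize}

For a spanning tree $T$, choose the sign of $\ell_e$, $e\in T$, so that the vertex farther from $*$ has coefficient $+1$. Let $\lambda_e$ be the product of the $\lambda_v$ over the vertices beyond $e$. Pick any $s_e\in\bZ+\frac12$, and let $x_T$ be the point where $\ell_e=is_e$ for all $e\in T$. Then, as meromorphic functions of $\zeta$,
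\begin{equation}
\int d^nx\,f=\sum_T\Big[f\prod_{e\in T}\ch\ell_e\Big](x_T)\ \prod_{e\in T}\frac{(-\lambda_e)^{\frac12-s_e}}{1-\lambda_e}\ .
\label{trees}
\end{equation}
The integral is the one defined in section \ref{sec:graphs}. Residue formulas of this type are standard \cite{JK,GO}. We give a proof which covers non-decaying integrands.

The second assumption ensures that $\ch\ell_e(x_T)\neq0$ for $e\notin T$, so each term is finite. Raising $s_e$ by one multiplies the square bracket by $-\lambda_e$, so each term is independent of the choice of the $s_e$.

Both sides of \eqref{trees} are linear in $R$. Both are also unchanged if a factor $\ch\ell_e$ is cancelled between $R$ and the denominator, since the trees containing $e$ then contribute zero. Using this in reverse, we can join every component of the network to $*$ without creating a circuit. So we may assume that the network is connected.

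Suppose that it has a circuit $e_1,\dots,e_L$, and put $g_k=-e^{2\pi\ell_{e_k}}$. Then
\[
1=\frac1{1-\gamma}\sum_{k=1}^Lg_1\cdots g_{k-1}\,(1-g_k)\ ,\qquad 1-g_k=e^{\pi\ell_{e_k}}\ch\ell_{e_k}\ .
\]
Multiplying $f$ by this identity expresses it as a sum of integrands with the same $\lambda_v$, on connected networks with one edge fewer. By induction, it suffices to treat a tree with $R$ a monomial.

In that case we integrate over the differences of the $x_v$ along the edges. The integral factorizes into
\[
\int du\ \frac{e^{2\pi i\xi u}}{\ch(u-u_0)}=\frac{e^{2\pi i\xi u_0}}{\ch\xi}=\frac{e^{2\pi i\xi(u_0+i/2)}}{1-\lambda}\ ,\qquad\lambda=-e^{-2\pi\xi}\ ,
\]
which converges for $|{\rm Im}\,\xi|<\frac12$. This is \eqref{trees} with $s_e=\frac12$ on an open set of $\zeta$, and continuation completes the proof.

\section{Formulas}
\label{app:formulas}

\begin{itemize}
\item The Cauchy formula is
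\begin{equation}
\det\frac1{\ch(x_r-x'_{r'})}=\frac{\prod_{r<r'}\sh(x_r-x_{r'})\,\sh(x'_r-x'_{r'})}{\prod_{r,r'}\ch(x_r-x'_{r'})}\ .
\label{cauchy}
\end{equation}

\item Let $O$ be a list of ends of total charge $\Delta$, and let $E$ be the list of extra indices $r\in I_{|\Delta|}$ in increasing order. Define an antisymmetric matrix $G$ by
\begin{equation}
G_{kl}=\frac{e^{-\pi\Delta(\eta_ku_k+\eta_lu_l)}}{\sh(u_k-u_l)}\quad{\rm if}\ \eta_k=-\eta_l\ ,\qquad
G_{kr}=e^{2\pi ru_k}\quad{\rm if}\ \eta_k\Delta>0\ ,
\label{entries}
\end{equation}
with all other independent entries equal to zero. Then
\begin{equation}
C(O)=\Pf G(O,E)\ .
\label{pf}
\end{equation}
Indeed $G$ is bipartite, and its Pfaffian is, up to a sign, the Cauchy-Vandermonde determinant of \cite{MM} (formula (B.3) of \cite{Assel}, with one set of variables shifted by $\frac i2$). This gives \eqref{pf} up to a constant. Comparing the residues at $u_1=u_2$ for $\eta_1=-\eta_2$ shows that the constant is unchanged when two opposite charges are removed. When all charges are equal, \eqref{pf} is the Weyl denominator formula, so the constant is $1$.

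\item For any antisymmetric matrix and any list $A$ of even length \cite{Knuth},
\begin{align}
\Pf(1,2,A)\Pf(3,4,A)&-\Pf(1,3,A)\Pf(2,4,A)\nonumber\\
&+\Pf(1,4,A)\Pf(2,3,A)=\Pf(A)\Pf(1,2,3,4,A)\ .
\label{knuth}
\end{align}

\item For integers $p\ge1$ and $0\le\Delta\le p$,
\begin{equation}
\prod_{r\in I_\Delta}\sh\big(x-\tfrac{ir}p\big)\prod_{r\in I_{p-\Delta}}\ch\big(x-\tfrac{ir}p\big)=i^{-\Delta}\ch\big(px+\tfrac{i\Delta}2\big)\ .
\label{trig}
\end{equation}
This identity is stated in \cite{Assel}. To prove it, note that each side is $e^{\pi px}$ times a polynomial of degree $p$ in $e^{-2\pi x}$ with constant term $1$. Both vanish at $px\in i(\frac{\Delta-1}2+\bZ)$, which gives $p$ distinct roots.
\end{itemize}

\begin{thebibliography}{99}
\small
\bibitem{HW} A.~Hanany and E.~Witten, \emph{Type IIB superstrings, BPS monopoles, and three-dimensional gauge dynamics}, hep-th/9611230.
\bibitem{IS} K.~Intriligator and N.~Seiberg, \emph{Mirror symmetry in three dimensional gauge theories}, hep-th/9607207.
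\bibitem{KWY} A.~Kapustin, B.~Willett and I.~Yaakov, \emph{Exact results for Wilson loops in superconformal Chern-Simons theories with matter}, arXiv:0909.4559.
\bibitem{KWY2} A.~Kapustin, B.~Willett and I.~Yaakov, \emph{Nonperturbative tests of three-dimensional dualities}, arXiv:1003.5694.
\bibitem{Assel} B.~Assel, \emph{Hanany-Witten effect and $SL(2,\bZ)$ dualities in matrix models}, JHEP 10 (2014) 117, arXiv:1406.5194.
\bibitem{NTY} T.~Nishioka, Y.~Tachikawa and M.~Yamazaki, \emph{3d partition function as overlap of wavefunctions}, arXiv:1105.4390.
\bibitem{HK} M.~Honda and N.~Kubo, \emph{Non-perturbative tests of duality cascades in three dimensional supersymmetric gauge theories}, JHEP 07 (2021) 012, arXiv:2010.15656.
\bibitem{CHMPS} R.~Comi, C.~Hwang, F.~Marino, S.~Pasquetti and M.~Sacchi, \emph{The $SL(2,\bZ)$ dualization algorithm at work}, JHEP 06 (2023) 119, arXiv:2212.10571.
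\bibitem{CHM} R.~Comi, C.~Hwang and F.~Marino, \emph{Algorithmic dualization of unitary circular quivers}, arXiv:2607.01327.
\bibitem{GO} D.~Gaiotto and T.~Okazaki, \emph{Sphere correlation functions and Verma modules}, arXiv:1911.11126.
\bibitem{BCZ} M.~Bullimore, S.~Crew and D.~Zhang, \emph{Boundaries, Vermas, and factorisation}, arXiv:2010.09741.
\bibitem{Santilli} L.~Santilli, \emph{Twisted traces and quantization of moduli stacks of 3d $\N=4$ Chern-Simons-matter theories}, arXiv:2604.20959.
\bibitem{HN} B.~He and T.~Nosaka, \emph{New recursion relations for M2-brane matrix models}, JHEP 02 (2026) 243, arXiv:2509.15801.
\bibitem{GHM} A.~Grassi, Y.~Hatsuda and M.~Mari\~no, \emph{Quantization conditions and functional equations in ABJ(M) theories}, arXiv:1410.7658.
\bibitem{BGT} G.~Bonelli, A.~Grassi and A.~Tanzini, \emph{Quantum curves and $q$-deformed Painlev\'e equations}, arXiv:1710.11603.
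\bibitem{Nosaka1} T.~Nosaka, \emph{$SU(N)$ $q$-Toda equations from mass deformed ABJM theory}, JHEP 06 (2021) 060, arXiv:2012.07211.
\bibitem{Nosaka2} T.~Nosaka, \emph{Large $N$ expansion of mass deformed ABJM matrix model: M2-instanton condensation and beyond}, arXiv:2401.11484.
\bibitem{BGKNT} G.~Bonelli, F.~Globlek, N.~Kubo, T.~Nosaka and A.~Tanzini, \emph{M2-branes and $q$-Painlev\'e equations}, arXiv:2202.10654.
\bibitem{MN} S.~Moriyama and T.~Nosaka, \emph{40 bilinear relations of $q$-Painlev\'e VI from $\N=4$ super Chern-Simons theory}, JHEP 08 (2023) 191, arXiv:2305.03978.
\bibitem{RS} R.~Rim\'anyi and Y.~Shou, \emph{Bow varieties---geometry, combinatorics, characteristic classes}, arXiv:2012.07814.
\bibitem{MP} M.~Mari\~no and P.~Putrov, \emph{ABJM theory as a Fermi gas}, arXiv:1110.4066.
\bibitem{MM} S.~Matsumoto and S.~Moriyama, \emph{ABJ fractional brane from ABJM Wilson loop}, arXiv:1310.8051.
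\bibitem{JK} L.~Jeffrey and F.~Kirwan, \emph{Localization for nonabelian group actions}, Topology 34 (1995) 291.
\bibitem{GL} P.~Gavrylenko and O.~Lisovyy, \emph{Fredholm determinant and Nekrasov sum representations of isomonodromic tau functions}, arXiv:1608.00958.
\bibitem{Nakajima} H.~Nakajima, \emph{Towards geometric Satake correspondence for Kac-Moody algebras -- Cherkis bow varieties and affine Lie algebras of type $A$}, arXiv:1810.04293.
\bibitem{FS} A.~Foster and Y.~Shou, \emph{Tangent weights and invariant curves in type A bow varieties}, arXiv:2310.04973.
\bibitem{GR} \'A.~Gyenge and R.~Rim\'anyi, \emph{Fixed point counts and motivic invariants of bow varieties of affine type A}, arXiv:2409.03859.
\bibitem{Okuyama} K.~Okuyama, \emph{A note on the partition function of ABJM theory on $S^3$}, arXiv:1110.3555.
\bibitem{Yaakov} I.~Yaakov, \emph{Redeeming bad theories}, arXiv:1303.2769.
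\bibitem{Kubo2} N.~Kubo, \emph{3d dualities with decoupled sectors and brane transitions}, arXiv:2112.07776.
\bibitem{AHS} H.~Awata, S.~Hirano and M.~Shigemori, \emph{The partition function of ABJ theory}, arXiv:1212.2966.
\bibitem{Honda} M.~Honda, \emph{Direct derivation of ``mirror'' ABJ partition function}, arXiv:1310.3126.
\bibitem{Kubo1} N.~Kubo, \emph{Fermi gas approach to general rank theories and quantum curves}, JHEP 10 (2020) 158, arXiv:2007.08602.
\bibitem{Miwa} T.~Miwa, \emph{On Hirota's difference equations}, Proc.\ Japan Acad.\ A 58 (1982) 9.
\bibitem{Hurwitz} W.~A.~Hurwitz, \emph{Note on the Fredholm determinant}, Bull.\ Amer.\ Math.\ Soc.\ 20 (1914) 406.
\bibitem{DKK} H.~Dinkins, I.~Karpov and V.~Krylov, \emph{The quantum Hikita conjecture via quasimaps}, arXiv:2608.16746.
\bibitem{Knuth} D.~E.~Knuth, \emph{Overlapping Pfaffians}, Electron.\ J.\ Combin.\ 3(2) (1996) R5.
\end{thebibliography}

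\end{document}
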